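\documentclass[aps,10pt,notitlepage,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GeV}{\mathrm{GeV}}
\allowdisplaybreaks

\begin{document}
\title{An analysis of $J/\psi\to\pi^0\gamma^*$ with unitarity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $J/\psi\to\pi^0\gamma^*$ transition form factor without a resonance model or a fit. Unitarity bounds its discontinuity by the $R$ ratio and by hadronic $J/\psi$ decay rates. With one mild condition on the states above 1~GeV, this confines $\Br[J/\psi\to\pi^0e^+e^-]$ at $m_{ee}<0.3$~GeV to $(2.64\text{--}3.28)\times10^{-7}$. The BESIII value, $(4.41\pm0.28)\times10^{-7}$, lies $3.9\sigma$ above the upper limit, so no admissible form factor describes both it and $J/\psi\to\pi^0\gamma$. From the BESIII rate above 0.3~GeV and a loose limit on the $\pi\pi$ spectrum near threshold, we obtain $\Br[J/\psi\to\pi^0\mu^+\mu^-]=(3.74\pm0.20\pm0.30)\times10^{-7}$ and $\Br[J/\psi\to\pi^0e^+e^-]=(6.57\pm0.24\pm0.31)\times10^{-7}$. The first error covers all admissible form factors and the second is experimental. Both values are about $1.1\times10^{-7}$ below those of resonance chiral theory. The electromagnetic parts of $J/\psi\to\pi^0\rho^0$ and $\pi^0\omega$ are also constrained.
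\end{abstract}

\maketitle

\section{Introduction}
Dalitz decays of the $J/\psi$ probe the coupling of charmonium to light hadrons, where Quantum Chromodynamics is non-perturbative. BESIII has measured the dielectron spectrum of $J/\psi\to\pi^0e^+e^-$ and reported two integrated rates~\cite{BES},
\begin{align}
\Br[J/\psi\to\pi^0e^+e^-]&=(8.06\pm0.31\pm0.38)\times10^{-7},\label{eq:tot}\\
\Br[J/\psi\to\pi^0e^+e^-]_{m_{ee}<0.3~\GeV}&=(4.41\pm0.18\pm0.21)\times10^{-7}.\label{eq:low}
\end{align}
The spectrum was not reproduced by the earlier calculations of the transition form factor (TFF), which used vector meson dominance~\cite{Fu}, effective Lagrangians~\cite{Chen,Yan} or dispersion relations~\cite{Kubis,JPAC}. Two later analyses fit it well. Zhang, Jiang and Dai~\cite{ZJD} used resonance chiral theory (RChT), and Cao, Guo, Hanhart and Kubis~\cite{Cao} used Khuri--Treiman equations with $\rho$--$\omega$ mixing. They predict $\Br[J/\psi\to\pi^0\mu^+\mu^-]=(4.80\pm0.38)\times10^{-7}$ and $(4.15^{+0.58}_{-0.50})\times10^{-7}$, respectively. Both model the higher states, and their errors refer to the chosen model. Reference~\cite{ZJD} also notices a tension between the first bin and $J/\psi\to\pi^0\gamma$, but a fit cannot tell whether a better model would remove it. The muon channel is of current interest, since $J/\psi\to\eta\mu^+\mu^-$ has now been observed~\cite{BESeta}.

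Here we bound the dilepton rates for a whole class of form factors at once. The general tools are old. The Schwarz inequality was applied to unitarity sums in Ref.~\cite{Drell}. Bounds of the Okubo type~\cite{Okubo} were used to test data on the $\omega\pi$ TFF in Ref.~\cite{ACK}, which is the closest work in spirit. The weak dependence of low-mass pairs on the TFF has been known since Ref.~\cite{Kroll}. What we add is a quantitative limit on this dependence for the $J/\psi$. It allows arbitrary complex phases and stays valid above the $\pi\pi$ threshold, as the window in Eq.~(\ref{eq:low}) requires. To our knowledge the limit and its consequences are new. It shows that the tension cannot be cured by a different TFF, and it gives lower branching ratios whose errors include the model dependence.

Section~\ref{sec2} contains the derivation of the bounds. In Section~\ref{sec3} they are evaluated and compared with the data and with earlier predictions, and Section~\ref{sec4} concludes. All numbers follow by direct substitution in the formulas given.

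\section{Theoretical framework}\label{sec2}
\subsection{Construction of the unitarity bound}
Let $G(s)$ be the TFF, normalized as in Refs.~\cite{ZJD,Cao}, and let $F(s)=G(s)/G(0)$. We write $B_\gamma=\Br[J/\psi\to\pi^0\gamma]=(3.39\pm0.08)\times10^{-5}$~\cite{PDG}. At leading order in QED one has~\cite{Kroll,Landsberg}
\begin{equation}\label{eq:rate}
B_\gamma=\frac{\alpha\lambda^{3/2}(0)|G(0)|^2}{24M_\psi^3\Gamma_\psi},\qquad
\frac{d\Br[\pi^0l^+l^-]}{ds}=C\,\frac{w_l(s)\kappa(s)}{s}|F(s)|^2,\qquad
C=\frac{\alpha B_\gamma}{3\pi}=2.625\times10^{-8},
\end{equation}
where
\begin{equation}
\lambda(s)=[(M_\psi+m_{\pi^0})^2-s][(M_\psi-m_{\pi^0})^2-s],\quad
\kappa=\Big[\frac{\lambda(s)}{\lambda(0)}\Big]^{3/2},\quad
w_l=\frac{\beta_l(3-\beta_l^2)}{2},\quad \beta_l^2=1-\frac{4m_l^2}{s}.
\end{equation}
Three scales will appear:
\begin{equation}
s_0=4m_{\pi^\pm}^2=0.07792~\GeV^2,\qquad s_1=(0.3~\GeV)^2,\qquad s_c=0.95~\GeV^2 .
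\end{equation}
The last lies just below the $K\bar K$ threshold.

We assume that $F$ is analytic in the disk $|s|<s_c$ cut along $[s_0,s_c]$, with square-integrable boundary values, and that its discontinuity is given by the unitarity sum. The dispersive analyses~\cite{Kubis,JPAC,Cao} assume this in the entire plane. We need no asymptotic behavior, and anomalous thresholds outside the disk are allowed. Since the $J/\psi$ is unstable, $F$ is not taken to be real below threshold.

At fixed $s$, choose an orthonormal basis $X$ of hadronic states with $J^{PC}=1^{--}$, normalized as vector particles with mass measure $ds$. Current conservation and parity leave one structure for each matrix element,
\begin{equation}
\langle0|j_\mu|X\rangle=c_X\,\epsilon_\mu,\qquad
\mathcal M_{\psi\to\pi^0X}=G_X\,\varepsilon_{\mu\nu\rho\sigma}\epsilon_\psi^\mu\epsilon^{*\nu}p_\pi^\rho q^\sigma .
\end{equation}
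The coupling $G_X$ includes both strong and one-photon production. The $R$ ratio, the spectrum $n(s)$ of $\pi^0$ mesons recoiling against these states, and the discontinuity are
\begin{equation}
R=\frac{12\pi^2}{s}\sum_X|c_X|^2,\qquad
n=\frac{\lambda^{3/2}(s)}{96\pi M_\psi^3\Gamma_\psi}\sum_X|G_X|^2,\qquad
\frac{\operatorname{disc}G}{2i}=\pi\sum_Xc_XG_X .
\end{equation}
Apply the Cauchy--Schwarz inequality to the last sum and eliminate $|G(0)|$ by Eq.~(\ref{eq:rate}). For $v(s)=\operatorname{disc}F(s)/(2\pi i s)$ the result is
\begin{equation}\label{eq:CS}
|v(s)|^2\le\eta\,a(s)\,n(s),\qquad a(s)=\frac{R(s)}{s\,\kappa(s)},\qquad
\eta=\frac{\alpha}{3\pi B_\gamma}=22.84 .
\end{equation}

Equality holds when only one channel is open, which checks the normalization. For $X=\pi^+\pi^-$ one has
\begin{equation}\label{eq:2pi}
R=\frac{\sigma_\pi^3|F_\pi^V|^2}{4},\qquad
n=\frac{s\,\sigma_\pi^3\lambda^{3/2}|f_1|^2}{18432\,\pi^3M_\psi^3\Gamma_\psi},\qquad
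\sigma_\pi=\sqrt{1-s_0/s},
\end{equation}
where $f_1$ is the $P$ wave of $J/\psi\to3\pi$. Equation~(\ref{eq:CS}) then gives $|\operatorname{disc}G/2i|=s\sigma_\pi^3|F_\pi^Vf_1|/(96\pi)$, in agreement with Refs.~\cite{Kubis,Cao}.

Only the integral $N=\int_{s_0}^{s_c}n\,ds$ will be needed. In the isospin limit its two-pion part obeys
\begin{equation}\label{eq:dalitz}
N_{\pi\pi}\le0.356\;\Br[J/\psi\to\pi^+\pi^-\pi^0],
\end{equation}
whatever the shape of the Dalitz plot.

To prove this, let $\mathcal A(s,t,u)$ be the invariant amplitude, which is fully symmetric, and let $\|\mathcal A\|^2$ be the decay rate. At fixed $s$, put $\xi=(t-t_-)/(t_+-t_-)$, where $t_\pm$ are the Dalitz limits. The normalized weight in the rate is $6\xi(1-\xi)$, and the $P$ wave is the component independent of $\xi$. Let $\mathcal A_s$ be the orthogonal projection of $\mathcal A$ onto functions of $s$ alone that vanish for $s>s_c$, and define $\mathcal A_t$ and $\mathcal A_u$ likewise. Each has squared norm $N_{\pi\pi}$.

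One has $t_-\ge0$ and $t_++t_-=\Sigma-s$, with $\Sigma=M_\psi^2+3m_\pi^2$. Thus $s,t<s_c$ implies $\xi\le t/(\Sigma-s)<0.11$. This range of $\xi$ carries a weight $\delta\le3(0.11)^2-2(0.11)^3<0.034$. The Cauchy--Schwarz inequality on the overlap region gives $|\langle\mathcal A_s,\mathcal A_t\rangle|\le\delta N_{\pi\pi}$, and the same holds for the other pairs. Therefore
\begin{equation}
3N_{\pi\pi}=\langle\mathcal A,\mathcal A_s+\mathcal A_t+\mathcal A_u\rangle
\le\|\mathcal A\|\sqrt{3(1+2\delta)N_{\pi\pi}},
\end{equation}
which is Eq.~(\ref{eq:dalitz}).

\subsection{TFF for $J/\psi\to\pi^0\gamma^*$ and the dilepton rates}
Cauchy's theorem on the cut disk gives
\begin{equation}\label{eq:rep}
F(s)=1+sD(s),\qquad
D(s)=\int_{s_0}^{s_c}\frac{v(x)\,dx}{x-s-i0}+h(s),\qquad
h(s)=\sum_{m\ge1}F_m\frac{s^{m-1}}{s_c^m},
\end{equation}
where $F_m=\int_0^{2\pi}\frac{d\theta}{2\pi}e^{-im\theta}F(s_ce^{i\theta})$. The function $h$ collects everything outside the disk, including the $\phi$, the excited vector mesons and charmonium. It is controlled by one number:
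\begin{equation}\label{eq:K}
K^2=\sum_{m\ge1}|F_m|^2,\qquad |h(s)|\le\frac{K}{\sqrt{s_c^2-s^2}} .
\end{equation}
For the $R$ ratio we use two limits, which are justified in Section~\ref{sec3}:
\begin{equation}\label{eq:R}
\int_{s_0}^{s_c}\frac{R(x)}{x^3}\,dx\le I_R=26~\GeV^{-4},\qquad
a(x)\le A\,(x-s_0)\ \ \text{for }x\le3s_1,\quad A=22~\GeV^{-4}.
\end{equation}

Below threshold, Eqs.~(\ref{eq:CS}) and (\ref{eq:rep})--(\ref{eq:R}) and the Cauchy--Schwarz inequality in $x$ give
\begin{equation}\label{eq:slope}
|F(s)-1|\le\frac{b_{\max}\,s}{1-s/s_0},\qquad
b_{\max}=\sqrt{\frac{\eta NI_R}{\kappa(s_c)}}+\frac{K}{s_c},\qquad 0\le s<s_0 .
\end{equation}
The BESIII window extends beyond $s_0$, where this bound fails. We therefore estimate three seminorms of $D$,
\begin{equation}
L=\Big|\int_0^{s_1}D\,ds\Big|,\qquad
Q^2=\int_0^{s_1}s|D|^2ds,\qquad
P^2=s_1\int_{s_1}^{2s_1}|D|^2ds .
\end{equation}
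Divide the cut into $E_1=[s_0,3s_1]$ and $E_2=[3s_1,s_c]$, with yields $N_1+N_2=N$. For $Y=L,Q,P$ we shall show that
\begin{equation}\label{eq:master}
Y\le\sqrt{\eta N_1W_1^Y}+\sqrt{\eta N_2W_2^Y}+z_YK\le\sqrt{\eta N(W_1^Y+W_2^Y)}+z_YK,
\end{equation}
with the constants listed in Table~\ref{tab:para}. The first inequality is the triangle inequality once each part of $D$ is bounded, and the second is the Cauchy--Schwarz inequality.

The term $h$ is bounded by Eq.~(\ref{eq:K}), which gives $z_L=\sqrt2\,z_Q=s_1/\sqrt{s_c^2-s_1^2}$ and $z_P=s_1/\sqrt{s_c^2-4s_1^2}$.

Next let $D_E$ be the part of the dispersive integral from an interval $E$ with yield $N_E$. By Eq.~(\ref{eq:CS}), $\int_E|v|^2/a\,dx\le\eta N_E$. The Cauchy--Schwarz inequality in $x$ then gives
\begin{equation}\label{eq:tool1}
Y[D_E]^2\le\eta N_E\int_Ea(x)k_Y(x)\,dx,
\end{equation}
with
\begin{equation}
k_L=\ln^2\frac{x}{|x-s_1|}+\pi^2\theta(s_1-x),\quad
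k_Q=\frac{s_1}{x-s_1}+\ln\Big(1-\frac{s_1}{x}\Big),\quad
k_P=\frac{s_1^2}{(x-s_1)(x-2s_1)} .
\end{equation}
The kernel $k_Q$ requires $x>s_1$, and $k_P$ requires $x>2s_1$. Elsewhere we use Plancherel's theorem. The Fourier multiplier of $1/(x-s-i0)$ has modulus $0$ or $2\pi$, so
\begin{equation}\label{eq:tool2}
\int_{-\infty}^{\infty}|D_E|^2ds\le4\pi^2\int_E|v|^2dx\le4\pi^2\eta N_E\max_Ea .
\end{equation}

On $E_2$, Eqs.~(\ref{eq:tool1}) and (\ref{eq:R}) give $W_2^Y=I_R\max(x^2k_Y/\kappa)$. Both $x/(x-s)$ and $1/\kappa(x)$ are log-convex in $x$, and products and integrals over $s$ preserve this property. The maximum is therefore at an end point. With $\kappa(3s_1)=0.9174$ and $\kappa(s_c)=0.7298$, it is at $x=3s_1$ in all three cases:
\begin{equation}
\big(W_2^L,\,W_2^Q,\,W_2^P\big)=\frac{9s_1^2I_R}{\kappa(3s_1)}\Big(\ln^2\tfrac32,\ \tfrac12-\ln\tfrac32,\ \tfrac12\Big).
\end{equation}

On $E_1$ we use $a\le A[(x-s_1)+d]$, with $d=s_1-s_0$. For $x<s_1$ one has $k_L\le\pi^2+\ln^2[s_1/(s_1-x)]$. For $x>s_1$, both $k_L$ and $k_Q$ are at most $s_1^2/[x(x-s_1)]$, and $\int_{s_1}^\infty k_L\,dx=\pi^2s_1/3$. With $\ell=\ln(s_1/d)=2.008$, Eq.~(\ref{eq:tool1}) gives
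\begin{equation}
W_1^L=A\Big[\frac{d^2}{2}\Big(\pi^2+\ell^2+3\ell+\frac72\Big)+s_1^2\ln3+\frac{\pi^2}{3}d\,s_1\Big].
\end{equation}
For $Q$ we apply Eq.~(\ref{eq:tool2}) below $y=0.092~\GeV^2$ and Eq.~(\ref{eq:tool1}) above it. The two constants add, as in the second step of Eq.~(\ref{eq:master}). For $P$ we apply Eq.~(\ref{eq:tool2}) on all of $E_1$. This gives
\begin{equation}
W_1^Q=A\Big[4\pi^2s_1(y-s_0)+s_1^2\ln\frac{3s_1}{y}+d\,s_1\ln\frac{y}{y-s_1}\Big],\qquad
W_1^P=4\pi^2As_1(3s_1-s_0),
\end{equation}
and completes the proof of Eq.~(\ref{eq:master}).

We now turn to the rates. Denote by $B_l^<$ and $B_l^>$ the branching ratios below and above $s_1$. The point-like integral is
\begin{equation}
J_l(s)=\int_{4m_l^2}^{s}w_l\frac{ds'}{s'}=\ln\frac{1+\beta_l}{1-\beta_l}-2\beta_l+\frac{\beta_l^3}{3},
\end{equation}
so that $J_e(s_1)=11.084$, $J_\mu(s_1)=0.4732$ and $J_\mu(2s_1)=1.1259$.

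For electrons, insert $|F|^2=1+2s\operatorname{Re}D+s^2|D|^2$ in Eq.~(\ref{eq:rate}). In the terms containing $D$ we set $w_e=1$, which changes $B_e^</C$ by about $10^{-5}$. The upper bound follows from $\kappa\le1$. For the lower bound we drop $|D|^2$ and use $0\le1-\kappa\le0.32\,s/\GeV^2$, which also gives $2|\int_0^{s_1}(1-\kappa)D\,ds|\le0.041\,Q$. Hence
\begin{equation}\label{eq:Be}
11.055-2L-0.041\,Q\ \le\ B_e^</C\ \le\ 11.084+2L+Q^2 .
\end{equation}

For muons in the same window, $\kappa\ge0.9719$ and $w_\mu\le w_\mu(s_1)=0.8859$. The triangle inequality for $F=1+sD$ gives, for $Q<0.71$,
\begin{equation}\label{eq:Bmu}
(0.678-0.942\,Q)^2\ \le\ B_\mu^</C\ \le\ (0.688+0.942\,Q)^2 .
\end{equation}

Above $s_1$ the two spectra differ only by the factor $w_\mu=1-\epsilon(s)$. The function $\epsilon$ is a series in $4m_\mu^2/s$ with positive coefficients, starting at second order, so both $\epsilon$ and $s\epsilon$ decrease. Let $\epsilon_1=\epsilon(s_1)=0.1141$ and $\epsilon_2=\epsilon(2s_1)=0.0253$. Then
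\begin{equation}\label{eq:tail}
0\le B_e^>-B_\mu^>\le\epsilon_2B_e^>+C\int_{s_1}^{2s_1}(\epsilon-\epsilon_2)|F|^2\frac{ds}{s}
\le\epsilon_2B_e^>+C\,(0.152+0.298\,P)^2 .
\end{equation}
The last step is again the triangle inequality. It uses $s(\epsilon-\epsilon_2)\le s_1(\epsilon_1-\epsilon_2)$ and $\int_{s_1}^{2s_1}(\epsilon-\epsilon_2)\,ds/s=(1-\epsilon_2)\ln2-J_\mu(2s_1)+J_\mu(s_1)=0.023$.

Equations~(\ref{eq:Be})--(\ref{eq:tail}) bound both total rates in terms of $B_\gamma$ and $B_e^>$. The $\rho$--$\omega$ interference, the $\phi$ and the high-mass region need not be described, because they are contained in the measured $B_e^>$.

\subsection{$J/\psi\to\pi^0V$ decay widths}
The electromagnetic (EM) amplitude $J/\psi\to\gamma^*\to f$ contains the same matrix element $\langle f|j_\mu|0\rangle$ as $e^+e^-\to f$. The $J/\psi$--photon coupling and the vacuum polarization cancel in the ratio to muon pairs. This gives the standard relation (see Ref.~\cite{Wang} for its use in $\omega\pi^0$)
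\begin{equation}\label{eq:EM}
\Br_{\rm EM}[f]=\Br[J/\psi\to\mu^+\mu^-]\,\frac{\sigma_{\rm Born}(e^+e^-\to f)}{4\pi\alpha^2/(3M_\psi^2)}
=0.0596\,\frac{\sigma_{\rm Born}}{9.06~\mathrm{nb}},
\end{equation}
with the cross section taken at $M_\psi$. We call the rest of the amplitude strong. For any relative phase,
\begin{equation}\label{eq:tri}
\big|\sqrt{\Br_{\rm strong}}-\sqrt{\Br}\,\big|\le\sqrt{\Br_{\rm EM}} .
\end{equation}
These relations replace the extrapolation of RChT form factors to $M_\psi^2$ made in Ref.~\cite{ZJD}. The EM three-pion amplitude is also symmetric, so Eq.~(\ref{eq:dalitz}) applies to it separately.

\section{Results and discussions}\label{sec3}
The inputs are the following.

(i) The moment of $R$ is fixed by the curvature of the hadronic vacuum polarization, $|\Pi_2|\simeq0.21~\GeV^{-4}$~\cite{Benayoun}. It gives $\int^\infty R\,dx/x^3=12\pi^2|\Pi_2|\simeq25~\GeV^{-4}$ over the whole cut. The second limit in Eq.~(\ref{eq:R}) is equivalent to $|F_\pi^V|^2\le4A\kappa x^2/\sigma_\pi$. At $\sqrt x=0.31$, $0.40$ and $0.52$~GeV it allows $1.8$, $3.0$ and $7.0$, while the dispersive pion form factor~\cite{CHS} has about $1.5$, $2.1$ and $3.9$.

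(ii) With $\Br[J/\psi\to3\pi]=(2.00\pm0.07)\%$~\cite{PDG}, Eq.~(\ref{eq:dalitz}) gives $N_{\pi\pi}\le(0.71\pm0.03)\%$. The channel $\pi^0\omega$ adds $0.045\%$. We take $N\le1\%$. This leaves five times the $\pi^0\omega$ rate for isospin breaking and for the other multi-meson states below $0.97$~GeV.

(iii) We assume $K\le1$. This quantity is not measured directly, but the condition is loose. A pole $r_VM_V^2/(M_V^2-s)$ inside the disk does not contribute to $K$. A pole outside adds at most $|r_V|s_c/\sqrt{M_V^4-s_c^2}$. The $\rho'$ of Ref.~\cite{ZJD} ($|r|\simeq0.3$), the charmonium term of Ref.~\cite{Kubis} ($|r|<0.3$) and the $\phi$ ($|r|\simeq0.01$) together give about $0.2$. To reach $K=1$, the $\rho'$ would need $|r|=2$. Its own dilepton rate, $\pi C\kappa|r|^2M_{\rho'}/\Gamma_{\rho'}\simeq6\times10^{-7}$, would then exceed the entire rate observed above $0.3$~GeV.

These inputs define case I, in which the shape of the hadronic spectrum is arbitrary. In case II we also require $N_1\le2\times10^{-4}$. That is, at most $1\%$ of the $3\pi$ decays have a $P$-wave $\pi^+\pi^-$ pair below $0.52$~GeV. For comparison, $|f_1|\simeq0.043~\GeV^{-3}\,|F_\pi^V|$~\cite{Cao} in Eqs.~(\ref{eq:2pi}) and (\ref{eq:R}) gives $N_1<0.8\times10^{-4}$. The bounds for both cases are shown in Table~\ref{tab:para}.

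\begin{table}[htb]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$Y$ & $W_1^Y$ & $W_2^Y$ & $z_Y$ & Case I & Case II\\
\colrule
$L$ & 0.313 & 0.340 & 0.096 & 0.483 & 0.413\\
$Q$ & 1.39 & 0.196 & 0.068 & 0.670 & 0.360\\
$P$ & 15.1 & 1.04 & 0.097 & 2.02 & 0.85
\end{tabular}
\end{ruledtabular}
\caption{Constants of Eq.~(\ref{eq:master}) and the resulting upper bounds on $Y$, all rounded up.}
\label{tab:para}
\end{table}

Equation~(\ref{eq:Be}) now gives
\begin{equation}\label{eq:result}
2.64\le10^7B_e^<\le3.28\quad(\text{case I}),\qquad
2.68\le10^7B_e^<\le3.16\quad(\text{case II}).
\end{equation}
The error of $B_\gamma$ moves each limit by at most $0.08$. The measurement in Eq.~(\ref{eq:low}) exceeds the upper limit by $3.9\sigma$ in case I and by $4.4\sigma$ in case II.

This conflict does not depend on the precise inputs. In case I the bound reaches $4.41$ only if $K>13$ at $N=1\%$, or if $N>8\%$ at $K=1$. QED corrections, which we have not computed, are expected at the percent level, and an upward shift of $2\%$ would leave $3.7\sigma$. BESIII regards its value as consistent with Ref.~\cite{Fu}, but the rate $3.89\times10^{-7}$ given there covers the full mass range.

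Thus Eq.~(\ref{eq:low}) and $B_\gamma$ cannot be reconciled by any admissible TFF. Our argument does not identify the experimental cause, and in what follows we keep the more precise $B_\gamma$. A sharper test is possible in a narrower window. Equation~(\ref{eq:slope}) has $b_{\max}=3.9~\GeV^{-2}$, and with $J_e(0.01~\GeV^2)=8.886$ it yields
\begin{equation}\label{eq:test}
\Br[J/\psi\to\pi^0e^+e^-]_{m_{ee}<0.1~\GeV}\,/\,B_\gamma=(6.88\pm0.08)\times10^{-3},
\end{equation}
where the error covers all form factors of case I.

For the total rates we subtract Eq.~(\ref{eq:low}) from Eq.~(\ref{eq:tot}),
\begin{equation}\label{eq:high}
B_e^>=(3.65\pm0.25\pm0.17)\times10^{-7}.
\end{equation}
The statistical variances subtract because one sample contains the other. Both systematic errors are close to $4.7\%$, and we treat them as a common normalization. If those of the two mass ranges were independent, the total error would be $0.40$ instead of $0.30$. Using Eq.~(\ref{eq:high}) presumes that the excess is confined to $m_{ee}<0.3$~GeV. Hadronic data support this, since $\sum_{V=\rho,\omega}\Br[J/\psi\to\pi^0V]\,\Br[V\to e^+e^-]=(3.3\pm0.3)\times10^{-7}$ before interference~\cite{PDG}.

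Equations~(\ref{eq:Bmu}) and (\ref{eq:tail}) place $10^7(\Br[\pi^0\mu^+\mu^-]-B_e^>)$ in $[-0.24,0.46]$ in case I and in $[-0.11,0.28]$ in case II. The results are collected in Table~\ref{tab:br}. In case II they read
\begin{align}
\Br[J/\psi\to\pi^0\mu^+\mu^-]&=(3.74\pm0.20_{\rm TFF}\pm0.30_{\rm exp})\times10^{-7},\\
\Br[J/\psi\to\pi^0e^+e^-]&=(6.57\pm0.24_{\rm TFF}\pm0.31_{\rm exp})\times10^{-7}.
\end{align}
The first error is the half-width of the allowed interval. Even if it is counted as a standard deviation, the combined errors are $0.36$ and $0.39$. The former is slightly below, and the latter a third below, the smaller of the errors in Refs.~\cite{ZJD,Cao}, which hold within one model.

\begin{table}[htb]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Br $(10^{-7})$ & Case I & Case II & RChT~\cite{ZJD} & Dispersive~\cite{Cao} & Data~\cite{BES}\\
\colrule
$\pi^0e^+e^-$, $m_{ee}<0.3$~GeV & $[2.64,3.28]\pm0.08$ & $[2.68,3.16]\pm0.08$ & -- & -- & $4.41\pm0.28$\\
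$\pi^0e^+e^-$ & $[6.29,6.93]\pm0.31$ & $[6.33,6.81]\pm0.31$ & $7.70\pm0.57$ & $7.03^{+0.62}_{-0.60}$ & $8.06\pm0.49$\\
$\pi^0\mu^+\mu^-$ & $[3.41,4.11]\pm0.30$ & $[3.54,3.93]\pm0.30$ & $4.80\pm0.38$ & $4.15^{+0.58}_{-0.50}$ & --
\end{tabular}
\end{ruledtabular}
\caption{Dilepton branching ratios. Each interval contains the rates of all admissible form factors, and the error after it is experimental. The values of Ref.~\cite{Cao} are as quoted in Ref.~\cite{ZJD}.}
\label{tab:br}
\end{table}

It is useful to see where a conventional TFF lies inside these intervals. The numbers in this paragraph are estimates, not bounds. Write $\kappa|F|^2\simeq1+\gamma s$, where $\rho$ dominance suggests $\gamma=(2.7\pm1.0)~\GeV^{-2}$. Since $\int w_l\,ds=s\beta_l^3$,
\begin{equation}
B_e^<\simeq C\,[J_e(s_1)+\gamma s_1]=2.97\times10^{-7},\qquad
\Br[\pi^0e^+e^-]-\Br[\pi^0\mu^+\mu^-]\simeq C\Big[\ln\frac{m_\mu^2}{m_e^2}+6\gamma m_\mu^2\Big]=2.85\times10^{-7}.
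\end{equation}
The first number is $5\sigma$ below Eq.~(\ref{eq:low}). The second agrees with the differences $2.90$ and $2.88$ of the two fits in Table~\ref{tab:br}, which checks our normalization. The muon rate becomes $(3.77\pm0.30)\times10^{-7}$, near the center of our interval, and the error of $\gamma$ moves it by less than $0.01\times10^{-7}$.

This also explains the difference from RChT. The total $7.70\times10^{-7}$ of Ref.~\cite{ZJD} consists of about $3.0\times10^{-7}$ below $0.3$~GeV and $4.7\times10^{-7}$ above. The measured parts are $4.41\times10^{-7}$ and $3.65\times10^{-7}$. The agreement of the totals therefore comes from two deviations of opposite sign. We have not refitted the binned spectrum. Unlike Eq.~(\ref{eq:tot}), it is not corrected for the two-photon background of $100\pm49$ events~\cite{BES}. This corresponds to about $0.4\times10^{-7}$ and may account for part of the higher fitted rates.

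Finally we consider $J/\psi\to\pi^0V$. Near 3~GeV the $e^+e^-\to\pi^+\pi^-\pi^0$ cross section is a few tens of pb~\cite{BES3pi}, and we use only that it is below 50~pb. Equation~(\ref{eq:EM}) gives $\Br_{\rm EM}[3\pi]<3.3\times10^{-4}$, so the EM amplitude is less than $13\%$ of the total in norm. We identify $\pi^0\rho^0$ with the $P$-wave pairs below $s_c$, neglecting the tail of the $\rho$, and apply Eqs.~(\ref{eq:dalitz}) and (\ref{eq:tri}). For $\pi^0\omega$ we use the rounded value $\sigma_{\rm Born}=(62\pm5)$~pb at 3.08~GeV~\cite{BESomega}. Scaling it as $s^{-4}$ to $M_\psi$ lowers the ratio in Eq.~(\ref{eq:EM}) by $3\%$, and we include this shift in the error.

\begin{table}[htb]
\begin{ruledtabular}
\begin{tabular}{lccc}
Br & This work & RChT~\cite{ZJD} & Measured total~\cite{PDG}\\
\colrule
$\pi^0\rho^0$, EM $(10^{-3})$ & $<0.12$ & $0.5\pm0.2$ & $6.2\pm0.6$\\
$\pi^0\rho^0$, strong $(10^{-3})$ & $[4.6,8.0]\pm0.7$ & $11.4\pm1.9$ & $6.2\pm0.6$\\
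$\pi^0\omega$, EM $(10^{-4})$ & $3.9\pm0.4$ & $6.5\pm3.2$ & $4.5\pm0.5$
\end{tabular}
\end{ruledtabular}
\caption{Strong and EM parts of $\Br[J/\psi\to\pi^0V]$.}
\label{tab:V}
\end{table}

Table~\ref{tab:V} confirms the pattern found in Refs.~\cite{ZJD,Cao}: $\pi^0\rho^0$ is mainly strong, and one-photon exchange alone accounts for the $\pi^0\omega$ rate. However, the EM part of $\pi^0\rho^0$ is at most a quarter of the RChT central value, and the error on the EM part of $\pi^0\omega$ is eight times smaller. We obtain no such result for $\pi^0\phi$, because its cross section in Ref.~\cite{BESphi} is given only up to 2.4~GeV.

\section{Conclusion}\label{sec4}
We have bounded the $J/\psi\to\pi^0\gamma^*$ form factor at low mass by the $R$ ratio and hadronic $J/\psi$ decays, under the condition $K\le1$ on the heavier states. The BESIII rate for $m_{ee}<0.3$~GeV exceeds the largest allowed value by $3.9\sigma$, so this excess cannot be attributed to the form factor. With the rate measured above 0.3~GeV, the bounds give $\Br[J/\psi\to\pi^0\mu^+\mu^-]=(3.74\pm0.20\pm0.30)\times10^{-7}$ and $\Br[J/\psi\to\pi^0e^+e^-]=(6.57\pm0.24\pm0.31)\times10^{-7}$, with no fitted parameter. Continuum data further limit the EM part of $J/\psi\to\pi^0\rho^0$ to about $2\%$ of its rate. The method concerns integrated rates and does not predict the resonance line shape. A measurement of the ratio in Eq.~(\ref{eq:test}), and a first measurement of the muon channel, would test these results directly.

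\end{document}
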